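# Sharp thresholds for preconditioning the Lasso

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Puffer Transformation $F$ of Jia and Rohe is designed to make $FX$ satisfy the irrepresentable condition when the design $X\in\mathbb R^{n\times p}$ does not. Existing guarantees for $p>n$ assume rotation invariance and need a sample size at least quadratic in the sparsity $s$. This paper determines when the transformation works for Gaussian designs with an arbitrary covariance $\Sigma$. In effect, it replaces $\Sigma$ by $\Sigma(\Sigma+\kappa I)^{-1}$ for an explicit $\kappa$. We give matching conditions for the success and failure of sign recovery, and show that order $s\log p$ observations suffice under the resulting population condition. For factor models of any strength with dispersed loadings, the threshold is $n=2s(1-n/p)\log p$, and we also find the sharp threshold for the signal size. Finally, for independent columns and $\log p\ll s\le p^{1/2-\delta}$, no left preconditioner improves the constant 2.

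**Keywords:** Preconditioning, Lasso, Sign consistency.

## 1. Introduction

In genomics and imaging, the predictors often outnumber the observations and share strong common sources of variation. The Lasso selects the correct predictors essentially only when the design satisfies the irrepresentable condition (Zhao and Yu, 2006), and correlation can destroy that condition at every sample size.

Jia and Rohe (2012) proposed running the Lasso on $(FX,FY)$, where $F=(XX')^{-1/2}$ when $p>n$. Their Theorem 2 shows that a uniformly random matrix with orthonormal rows satisfies the irrepresentable condition, after column normalization, when $n\gtrsim s^4$ and $\sqrt n\gg\log p$. Their Theorem 3 assumes that $FX$ satisfies the condition, and then gives sign consistency for coefficients of order $\sigma\sqrt{s\log p/n}$.

To our knowledge, the best later guarantees need $n\gtrsim s^2\log p$. The journal version (Jia and Rohe, 2015) reaches this order, still for uniformly distributed singular vectors. Wang, Leng and Dunson (2015) prove diagonal dominance of $(FX)'FX$ for a general covariance at the same order, with an extra factor of the fourth power of the condition number. Neither result gives the optimal sample size, and neither explains the strongly correlated designs that motivate the method.

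This paper gives a two-sided answer with constants that do not depend on $\Sigma$. Section 2 identifies the population effect of preconditioning. Section 3.1 contains the main results, Theorems 1 and 2, which reduce the irrepresentable condition and sign recovery to explicit Gaussian calculations. Sections 3.2 and 3.3 give sharp thresholds on the Stiefel manifold and in factor models. Section 3.4 gives a lower bound for all left preconditioners. Section 4 describes related results, and Section 5 concludes. The proofs are in the appendix.

### 1.1 Preliminaries

Suppose that
$$Y=X\beta^*+\epsilon,\qquad \epsilon\sim N(0,\sigma^2I_n),$$
where the rows of $X$ are iid $N(0,\Sigma)$ with $\Sigma\succ0$, and $X$ is independent of $\epsilon$. Let $S$ be the support of $\beta^*$, with $1\le s=|S|<\min(n,p)$. Put $b=\operatorname{sign}(\beta^*)\in\mathbb R^p$ and $\ell=\log p$, with $p\ge3$.

For $\tau\ge0$ and $\lambda>0$, define
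$$F=(XX'+\tau I)^{-1/2},\qquad \tilde\beta(\lambda)\in\arg\min_\beta\ \tfrac12\|FY-FX\beta\|^2+\lambda\|\beta\|_1 .$$
The Puffer Transformation is the case $\tau=0$, for which we assume $p>n$. The case $\tau>0$ is its Tikhonov regularization.

We say that the preconditioned Lasso *succeeds* if its solution is unique and has sign vector $b$. It *fails* if no solution has sign vector $b$. For a design $W$, define
$$IC(W)=IC(W,b_S)=\big\|W_{S^c}'W_S(W_S'W_S)^{-1}b_S\big\|_\infty .$$
The irrepresentable condition asks that $IC(W)\le1-\eta$ for some $\eta>0$.

Unmarked norms are Euclidean or operator norms. The letters $C$ and $c$ denote positive absolute constants, which may change from line to line.

## 2. The population effect of preconditioning

Let $J$ be the diagonal matrix with ones on $S^c$ and zeros on $S$. Put
$$\Omega=\Sigma_{S^cS^c}-\Sigma_{S^cS}\Sigma_{SS}^{-1}\Sigma_{SS^c},\qquad \mu=\Sigma_{S^cS}\Sigma_{SS}^{-1}b_S .$$
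Without preconditioning, the population irrepresentable condition is $\|\mu\|_\infty<1$.

Let $\kappa>0$ be the unique solution of
$$n-s=\tau/\kappa+\operatorname{tr}\Omega(\Omega+\kappa I)^{-1},$$
and define
$$T=(\Sigma+\kappa J)^{-1},\qquad m=\kappa Tb,\qquad V=T\Sigma T,\qquad N=n-\operatorname{tr}(\Sigma T)^2 .$$

Block inversion gives $T_{S^cS^c}=(\Omega+\kappa I)^{-1}$ and $T_{S^cS}=-(\Omega+\kappa I)^{-1}\Sigma_{S^cS}\Sigma_{SS}^{-1}$. Since $\Sigma T=I-\kappa JT$, it follows that
$$n=\frac\tau\kappa+\operatorname{tr}\Sigma T,\qquad N=\frac\tau\kappa+\kappa\operatorname{tr}\Omega(\Omega+\kappa I)^{-2},\qquad V_{S^cS^c}=\Omega(\Omega+\kappa I)^{-2}.\tag{1}$$

The vector $m$ has a simple meaning. Put $\Gamma=\Sigma(\Sigma+\kappa I)^{-1}$. Block inversion of $\Gamma^{-1}=I+\kappa\Sigma^{-1}$ gives
$$-m_{S^c}=\kappa(\Omega+\kappa I)^{-1}\mu=\Gamma_{S^cS}\Gamma_{SS}^{-1}b_S.\tag{2}$$
So $\|m_{S^c}\|_\infty<1$ is the irrepresentable condition for $\Gamma$. The components of $\mu$ along eigenvalues of $\Omega$ far above $\kappa$ are removed, and those along eigenvalues far below $\kappa$ are retained.

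The number $N\le n$ is an effective sample size. Our one assumption on $\Sigma$ and $\tau$ is
$$N^2\ge C_0\,n\log p,\tag{A}$$
where $C_0$ is a sufficiently large absolute constant. When $N\asymp n$, this asks only that $n\gtrsim\log p$.

## 3. High dimensional results

### 3.1 Arbitrary covariance

Let $\xi\sim N(0,V)$. For $1\le u\le\ell$, put
$$r_u=\sqrt u+\ell^{3/4}N^{-1/4}.$$

**Theorem 1.** *Assume (A). Let $\omega_0^2=m'\Sigma m/N$ and $v=\omega_0\max_{j\notin S}V_{jj}^{1/2}$. With probability at least $1-Ce^{-u}$,*
$$\Big|IC(FX)-E\max_{j\notin S}|m_j+\omega_0\xi_j|\Big|\le Cv\,r_u .$$

**Remarks.** The Gaussian term has natural size $v\sqrt{\log p}$. The error is of smaller order when $N/\log p\to\infty$ and $u=o(\log p)$, so the theorem identifies leading constants. When $\tau=0$, $IC(FX)$ depends only on the row space of $X$. The theorem then remains true after $X$ is left multiplied by any invertible random matrix, which covers elliptical designs.

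The next theorem includes the noise. Define
$$\omega^2=\frac{\sigma^2+\lambda^2m'\Sigma m}{N},\qquad \theta^\circ=\beta^*-\lambda m+\omega\xi .$$
The two margins and their scales are
$$g_0=\lambda-E\max_{j\notin S}|\theta_j^\circ|,\qquad v_0=\omega\max_{j\notin S}V_{jj}^{1/2},$$
$$g_1=E\min_{i\in S}b_i\theta_i^\circ-\lambda,\qquad v_1=\omega\max_{i\in S}V_{ii}^{1/2}.$$

**Theorem 2.** *Assume (A).*

1. *If $g_0>Cv_0r_u$ and $g_1>Cv_1r_u$, then the preconditioned Lasso succeeds with probability at least $1-Ce^{-u}$.*
2. *If $g_0<-Cv_0r_u$ or $g_1<-Cv_1r_u$, then it fails with probability at least $1-Ce^{-u}$.*

Every hypothesis is a population quantity, and nothing is assumed about the realized $FX$. The following corollary is easier to read. It places no bound on the largest eigenvalue of $\Sigma$.

**Corollary 1.** *Let $\tau=0$, $p\ge2n$, $\max_j\Sigma_{jj}\le1$ and $\Sigma\succeq c_0I$. If $n\ge Cc_0^{-2}s\log p$, then (A) holds and, with probability at least $1-C/p$,*
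$$\big|IC(FX)-\|m_{S^c}\|_\infty\big|\le\frac C{c_0}\sqrt{\frac{s\log p}n}.$$
*Suppose further that $\|m_{S^c}\|_\infty\le1-\eta$ for some $\eta\in(0,1]$, and that*
$$n\ge\frac{Cs\log p}{c_0^2\eta^2},\qquad \lambda\kappa\ge\frac{C\sigma}\eta\sqrt{\frac{\log p}{c_0n}},\qquad \min_{i\in S}|\beta_i^*|\ge\lambda\big(1+\|m_S\|_\infty+\kappa c_0^{-1/2}\big).$$
*Then the preconditioned Lasso succeeds with probability at least $1-C/p$.*

**Remarks.** The proof shows that $\kappa\ge c_0p/(2n)$. If $c_0^{-1}$, $\eta^{-1}$ and $\|T_{SS}b_S\|_\infty$ are bounded, then coefficients of order $\sigma\sqrt{\log p/n}$ suffice.

The corollary also shows what the transformation cannot do. Since $\|\mu\|^2\le\|\Sigma\|\,b_S'\Sigma_{SS}^{-1}b_S$, Equation (2) gives
$$\|m_{S^c}+\mu\|\le\frac{\|\Sigma\|\,\|\mu\|}{\kappa}\le2\Big(\frac{\|\Sigma\|}{c_0}\Big)^{3/2}\frac{n\sqrt s}p .$$
If the condition number is bounded, $n\gg s\log p$ and $p\gg n\sqrt s$, then $IC(FX)=\|\mu\|_\infty+o_P(1)$. In that regime, preconditioning does not repair a violated irrepresentable condition.

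### 3.2 Uniform distribution on the Stiefel manifold

In the rotation invariant setting, the law of $IC$ can be found exactly, even when $p$ is close to $n$. We treat the matrix as it enters the Lasso, without normalizing its columns.

**Proposition 1.** *Let $W$ be uniform on $\{W\in\mathbb R^{n\times p}:WW'=I_n\}$, with $s<n<p$. Then*
$$IC(W)^2\overset d=s\,\frac{\chi^2_{p-n}}{\chi^2_{n-s+1}}\,\frac{\|g\|_\infty^2}{\|g\|^2},$$
*where $g\sim N(0,I_{p-s})$ and the two $\chi^2$ variables are mutually independent. Hence, if $n-s\to\infty$ and $p-n\to\infty$,*
$$IC(W)^2=(1+o_P(1))\,\frac{2s(p-n)\log(p-s)}{(n-s)(p-s)}.$$

*Proof.* Take $W=(ZZ')^{-1/2}Z$, where $Z$ has iid $N(0,1)$ entries. Let $w=W_{S^c}'W_S(W_S'W_S)^{-1}b_S$. Rotating the columns in $S^c$ preserves the law of $W$ and rotates $w$. So $w/\|w\|$ is uniform on the sphere and independent of $\|w\|$.

The vector $W_S(W_S'W_S)^{-1}b_S$ is the shortest solution of $W_S'a=b_S$. Every solution satisfies $\|a\|^2=s+\|W_{S^c}'a\|^2$. Since $W$ and $Z$ have the same row space,
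$$\|w\|^2=\min\{\|Z_{S^c}'a\|^2:Z_S'a=b_S\}.$$
Write $a=a_0+a_1$, where $a_0=Z_S(Z_S'Z_S)^{-1}b_S$ and $Z_S'a_1=0$. Given $Z_S$, the vector $Z_{S^c}'a_0$ is $N(0,\|a_0\|^2I_{p-s})$. It is independent of the $(n-s)$-dimensional subspace formed by the vectors $Z_{S^c}'a_1$. Thus $\|w\|^2=\|a_0\|^2\chi^2_{p-n}$.

Finally, $\|a_0\|^2=b_S'(Z_S'Z_S)^{-1}b_S\overset d=s/\chi^2_{n-s+1}$ by the inverse Wishart law. The last claim follows from $\|g\|_\infty^2/(2\log(p-s))\to1$ in probability. ∎

### 3.3 Factor models

Let $\Sigma=I+BB'$, where $B\in\mathbb R^{p\times k}$. Let $\Pi$ be the projection onto the column space of $B$, and put $\nu=\max(1/p,\max_j\Pi_{jj})$. The quantity $\nu$ measures how dispersed the loadings are. It does not depend on the strength of the factors.

**Corollary 2.** *Let $\tau=0$ and $n\to\infty$, with $\liminf p/n>1$, $\log p=o(n)$ and $sp\nu=o(n)$. Suppose that*
$$\varrho_n=\frac{2s(1-n/p)\log p}n\to\varrho\in[0,\infty).$$

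1. *$IC(FX)\to\sqrt\varrho$ in probability.*
2. *If $\varrho>1$, the preconditioned Lasso fails with probability tending to one, for every deterministic sequence $\lambda$.*
3. *If $\varrho<1$ and $\sigma>0$, fix $\delta\in(0,1)$ and put*
$$\beta_0=\sigma\,\frac{\sqrt{2\log p}+\sqrt{2\log s}}{\sqrt{n(1-n/p)(1-\varrho)}}.$$
*If $\min_{i\in S}|\beta_i^*|\ge(1+\delta)\beta_0$, then for a suitable $\lambda$ it succeeds with probability tending to one. If $\max_{i\in S}|\beta_i^*|\le(1-\delta)\beta_0$, then for every deterministic sequence $\lambda$ it fails with probability tending to one.*

**Remarks.** After rescaling, the constant correlation designs simulated by Jia and Rohe have $\nu=1/p$. Their sample size threshold is therefore the same for every correlation in $[0,1)$.

For an example that the ordinary Lasso cannot handle, take one factor with loading 1 on $S$ and loading 2 elsewhere, and take $\beta_S^*>0$. Then $\mu_j=2s/(s+1)>1$ for $s\ge2$. However, $\nu\le4/p$, so Corollary 2 applies.

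When $n/p\to0$ and $\varrho=0$, $\beta_0$ agrees with the exact recovery boundary for orthogonal designs (see Genovese et al., 2012).

### 3.4 Other preconditioners

One might hope for a better threshold from a different $F$. The next theorem allows $F$ to depend arbitrarily on $X$, and even on the true support.

**Theorem 3.** *Let $X$ have iid $N(0,1)$ entries, and fix $\delta\in(0,1/2)$. Suppose that $p\to\infty$, $s/\log p\to\infty$, $s\le p^{1/2-\delta}$ and $n\le(2-\delta)s\log p$. Define*
$$\pi(X)=\sup_F\ 2^{-s}\,\#\{b\in\{\pm1\}^S:IC(FX,b)\le1\}.$$
*The supremum is over all matrices $F$ for which $FX_S$ has rank $s$, and it is zero if there are none. Then $\pi(X)\to0$ in probability.*

By Proposition 1, the Puffer Transformation attains this bound. The obstruction is not identifiability, because about $2s\log(p/s)$ observations suffice for basis pursuit (Chandrasekaran et al., 2012).

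## 4. Relationship to other results

**The ordinary Lasso.** Wainwright (2009) found the threshold $2s\log(p-s)$ for independent Gaussian columns, and gave bounds for general $\Sigma$ under the population irrepresentable condition. We use his primal-dual argument. The decomposition of $Z_{S^c}'a$ in Proposition 1 also follows his analysis.

**Spectral transformations.** For $\tau>0$, the preconditioned Lasso is the sparse part of the lava estimator of Chernozhukov, Hansen and Liao (2017). Lemma 1 below is a form of that equivalence, and of the link to ridge regression in Rohe (2014). Ćevid, Bühlmann and Meinshausen (2020) bound the $\ell_1$ error of spectrally transformed Lassos in factor models. Fan, Ke and Wang (2020) obtain selection consistency by first estimating the factors. Wauthier, Jojic and Jordan (2013) and Nouraie and Muller (2026) compare preconditioners for a fixed design. The lower bounds of Kelner et al. (2021) concern right preconditioning.

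**Ridge regression.** The quantities $\kappa$ and $\omega$ are versions of the effective regularization and effective noise of ridge regression (Hastie et al., 2022; Cheng and Montanari, 2024). Han and Xu (2023) prove a Gaussian approximation for ridge estimators and derive their $\ell_q$ risks for $q<\infty$, assuming $p\asymp n$ and bounded $\|\Sigma\|$. Sign recovery requires the maximum norm, unpenalized coordinates and unbounded $\|\Sigma\|$. Theorem 4 in the appendix provides this.

Lemmas 3 and 4 are Gaussian versions of known deterministic equivalents (Knowles and Yin, 2017; Misiakiewicz and Saeed, 2024). We prove them by the standard leave-one-out method, in order to have constants that are uniform in $\Sigma$. Splitting the design along one fixed direction is also used by Bellec and Zhang (2023).

## 5. Discussion

In high dimensions, the Puffer Transformation replaces the irrepresentable condition for $\Sigma$ by the same condition for $\Sigma(\Sigma+\kappa I)^{-1}$. This removes strong, dispersed factors at no first order cost in sample size. It leaves correlation along small eigenvalues in place.

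Our results assume Gaussian noise, Gaussian rows and deterministic tuning parameters. For $\tau=0$ and $\Sigma=I$, assumption (A) excludes $p-n\lesssim\sqrt{n\log p}$, where only Proposition 1 applies. Theorem 3 concerns left preconditioners for independent columns. It does not restrict two-stage methods such as the thresholded Lasso (Meinshausen and Yu, 2009), which avoid the irrepresentable condition by other means.

# Appendix

We use the following standard results.

**(F1)** Let $z$ be standard Gaussian, $H$ symmetric and $u\ge1$. With probability at least $1-2e^{-u}$,
$$|z'Hz-\operatorname{tr}H|\le C(\sqrt u\,\|H\|_F+u\|H\|).$$
The right side also bounds the $L^u$ norm of the left side. This is the Gaussian Hanson–Wright inequality.

**(F2)** An $L$-Lipschitz function of a standard Gaussian vector is within $L\sqrt{2u}$ of its mean, with probability at least $1-2e^{-u}$.

**(F3)** Let $Z,g,h$ be independent and standard Gaussian, let $a$ and $y$ range over compact sets, and let $\psi$ be continuous. Gordon's inequality, in the form of Thrampoulidis, Oymak and Hassibi (2015), states that for every real $t$,
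$$P\big(\min_a\max_y[a'Zy+\psi(a,y)]<t\big)\le2P\big(\min_a\max_y[\|y\|g'a+\|a\|h'y+\psi(a,y)]\le t\big).$$

**(F4)** Suppose two Gaussian vectors in $\mathbb R^M$ have the same mean, and the variances of corresponding coordinate differences agree to within $\gamma$. Then their expected maxima agree to within $\sqrt{\gamma\log M}$ (Chatterjee, 2005).

For $H\succ0$ and a unit vector $e$, let $H_e$ be the compression of $H$ to $e^\perp$. Let $H_e^-$ be its inverse, extended by zero along $e$. Block inversion gives
$$H^{-1}=H_e^-+\frac{H^{-1}ee'H^{-1}}{e'H^{-1}e}.\tag{3}$$

## A. Reduction to a linear system

**Lemma 1.** *Almost surely, the system*
$$J\theta+X'a=-\lambda b,\qquad X\theta-\tau a=Y\tag{4}$$
*has a unique solution, and the following hold.*

1. *If $\min_Sb_i\theta_i>\lambda$ and $\max_{S^c}|\theta_j|<\lambda$, the preconditioned Lasso succeeds.*
2. *If $\min_Sb_i\theta_i\le\lambda$ or $\max_{S^c}|\theta_j|>\lambda$, it fails.*
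3. *If $\epsilon=0$ and $\lambda=1$, then $IC(FX)=\max_{S^c}|\theta_j|$.*

*Proof.* A solution of the homogeneous system satisfies $\theta'J\theta+\tau\|a\|^2=0$. Thus $J\theta=0$ and $\tau a=0$, which give $X_S\theta_S=0$ and $X'a=0$. The first forces $\theta=0$. The second, together with $\tau a=0$, forces $a=0$, because $X$ has rank $n$ when $\tau=0$.

Let $\hat\beta$ be the unique vector supported in $S$ with $X_S'F^2(Y-X\hat\beta)=\lambda b_S$. Put $a=-F^2(Y-X\hat\beta)$ and $\theta=\hat\beta-X'a$. Substitution shows that (4) holds, and
$$\theta_S=\hat\beta_S+\lambda b_S,\qquad \theta_{S^c}=X_{S^c}'F^2(Y-X\hat\beta).$$

By the KKT conditions, a Lasso solution with sign vector $b$ exists if and only if $\operatorname{sign}(\hat\beta)=b$ and $\|\theta_{S^c}\|_\infty\le\lambda$. All solutions have the same fitted values. A strict inequality therefore forces every solution to be supported in $S$, which gives uniqueness.

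For the last claim, note that $\beta_S^*-\hat\beta_S=(X_S'F^2X_S)^{-1}b_S$ when $\epsilon=0$ and $\lambda=1$. ∎

Write $X=Z\Sigma^{1/2}$, and set
$$A=\kappa\Sigma^{-1/2}J\Sigma^{-1/2},\quad t=\tau/\kappa,\quad x=-\kappa\lambda\Sigma^{-1/2}b,\quad y=\Sigma^{1/2}(\theta-\beta^*).$$
After renaming $\kappa a$ as $a$, the system (4) becomes
$$Ay+Z'a=x,\qquad Zy-ta=\epsilon.\tag{5}$$
Put $R=(I+A)^{-1}=\Sigma^{1/2}T\Sigma^{1/2}$ and $\bar y=Rx=-\lambda\Sigma^{1/2}m$. By (1) and the definitions,
$$n=t+\operatorname{tr}R,\qquad N=n-\operatorname{tr}R^2,\qquad N\omega^2=\sigma^2+\|\bar y\|^2.\tag{6}$$

**Theorem 4.** *Let $A\succeq0$, $t\ge0$ and $x\neq0$, and put $R=(I+A)^{-1}$ and $\bar y=Rx$. Assume (6) and (A), and assume that (5) is almost surely nonsingular. Fix $M\le2p$ vectors $w_k$ and numbers $c_k$. Put $v=\omega\max_k\|Rw_k\|$, and let $g\sim N(0,I_p)$. For $1\le u\le\ell$, with probability at least $1-Ce^{-u}$,*
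$$\Big|\max_k\{c_k+w_k'(y-\bar y)\}-E\max_k\{c_k+\omega g'Rw_k\}\Big|\le Cv\,r_u.$$

*Proof of Theorems 1 and 2.* We have $\theta=\beta^*-\lambda m+\Sigma^{-1/2}(y-\bar y)$ and $\Sigma^{-1/2}Rg\sim N(0,V)$. Apply Theorem 4 to the family $\{\pm\theta_j\}_{j\notin S}$, and then to the family $\{-b_i\theta_i\}_{i\in S}$. Lemma 1 gives Theorem 2. Taking $\sigma=0$ and $\lambda=1$, and using the symmetry of $\xi$, gives Theorem 1. ∎

## B. Proof of Theorem 4

We may assume that $A\succ0$ and $t>0$. Otherwise, replace $A$ by $A+\eta I$ and $t$ by $n-\operatorname{tr}(A+\eta I+I)^{-1}>0$. This increases $N$, so (A) persists. As $\eta\downarrow0$, the solution of (5) converges almost surely and all deterministic quantities converge. The bound passes to the limit by Fatou's lemma.

Define $G=tI+ZA^{-1}Z'$ and
$$K=(A+Z'Z/t)^{-1}=A^{-1}-A^{-1}Z'G^{-1}ZA^{-1},\qquad L=KZ'/t=A^{-1}Z'G^{-1}.$$
Then $y=Kx+L\epsilon$. Put $\Delta=\sqrt{\ell/N}$. Since $N\le n$, assumption (A) gives $\Delta\le C_0^{-1/2}$, which we take to be small. If $A_1,\dots,A_p$ are the eigenvalues of $A$, then
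$$N=t+\sum_i\alpha_i,\qquad \alpha_i=A_i/(1+A_i)^2.$$

For a unit vector $e$, let $G_e=tI+ZA_e^-Z'$. This matrix is independent of $Ze$. By (3), $G-G_e$ is positive semidefinite of rank one. Interlacing therefore gives
$$0\le\operatorname{tr}G_e^{-k}-\operatorname{tr}G^{-k}\le\|G_e^{-1}\|^k,\qquad k=1,2.\tag{7}$$

### B.1 The smallest eigenvalue and two traces

**Lemma 2.** *For each fixed $e$, $\|G_e^{-1}\|\le8/N$ with probability at least $1-Cp^{-11}$.*

*Proof.* For a unit vector $a$,
$$a'G_ea=t+\max_{y\perp e}(2a'Zy-y'A_ey).$$
Restrict $y$ to a ball, which can only lower the maximum, and apply (F3). The comparison problem has value
$$t+\max_y(2h'y-2\|g\|\|y\|-y'A_ey),$$
where $g\in\mathbb R^n$ and $h\in e^\perp$ are standard Gaussian. Use $2\|g\|\|y\|\le\|g\|^2/2+2\|y\|^2$, choose $y=(A_e+2I)^{-1}h$, and let the radius of the ball tend to infinity. This gives
$$P(\lambda_{\min}(G_e)<N/8)\le2P(Q\le N/8),\qquad Q=t+h'(A_e+2I)^{-1}h-\|g\|^2/2.$$

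By interlacing and (6),
$$EQ\ge t+\sum_i\frac1{A_i+2}-\frac12-\frac n2=\frac12\Big(t+\sum_i\frac{A_i}{(A_i+1)(A_i+2)}\Big)-\frac12\ge\frac N4-\frac12 .$$
The quadratic form in $Q$ has operator norm at most $1/2$. Its squared Frobenius norm is at most $\operatorname{tr}R^2+n/4\le2n$. By (F1), $P(Q\le N/8)\le Ce^{-cN^2/n}$. Now use (A). ∎

**Lemma 3.** *For $1\le u\le10\ell$, with probability at least $1-Ce^{-u}$,*
$$|\operatorname{tr}G^{-1}-1|\le C\sqrt{u/N},\qquad |N\operatorname{tr}G^{-2}-1|\le C\Delta.$$

*Proof.* By rotation invariance, take $A$ diagonal. Let $z_i$ be the $i$th column of $Z$, and put
$$G_i=G-z_iz_i'/A_i,\qquad q_i=z_i'G_i^{-1}z_i,\qquad \tilde q_i=z_i'G_i^{-2}z_i,\qquad \phi_k=\operatorname{tr}G^{-k}.$$
The Sherman–Morrison formula gives $G^{-1}z_i=A_iG_i^{-1}z_i/(A_i+q_i)$. Expanding $\operatorname{tr}(G^{-1}G)$ and $\operatorname{tr}(G^{-2}G)$ yields
$$n=t\phi_1+\sum_i\frac{q_i}{A_i+q_i},\qquad \phi_1=t\phi_2+\sum_i\frac{A_i\tilde q_i}{(A_i+q_i)^2}.\tag{8}$$
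Subtracting $n=t+\sum_i(A_i+1)^{-1}$ from the first identity gives
$$t(\phi_1-1)+\sum_i\alpha_i\frac{A_i+1}{A_i+q_i}(q_i-1)=0.\tag{9}$$

*A first bound.* By Lemma 2, (F1) and a union bound, the following event has probability at least $1-Cp^{-10}$. For every $i$, $\|G_i^{-1}\|\le8/N$, and the bound (F1) holds at level $11\ell$ for both $q_i$ and $\tilde q_i$. We work on this event.

Since $\|G_i^{-1}\|_F^2\le(8/N)\operatorname{tr}G_i^{-1}$, Equation (7) gives $|q_i-\phi_1|\le C\Delta(1+\phi_1)$. By (9), the number 1 is a weighted average of $\phi_1$ and the $q_i$. Hence $\phi_1$ and all the $q_i$ equal $1+O(\Delta)$.

*The second trace.* We have $\phi_2\le8\phi_1/N\le C/N$ and $\|G_i^{-2}\|_F^2\le C/N^3$. By (F1) and (7), $\tilde q_i=\phi_2+O(\Delta/N)$. Also $A_i/(A_i+q_i)^2=\alpha_i(1+O(\Delta))$. The second identity in (8) becomes $\phi_1=N\phi_2+O(\Delta)$, which proves the second claim.

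*The first trace.* The weights in (9) equal $\alpha_i(1+O(\Delta))$. Together with (7), this gives
$$|\phi_1-1|\le\frac2N\sum_i\alpha_i|q_i-\phi_1|\le\frac2N\sum_i\alpha_i|U_i|+\frac{16}N,$$
where
$$U_i=(q_i-\operatorname{tr}G_i^{-1})\,\mathbf 1\{\|G_i^{-1}\|\le8/N,\ \operatorname{tr}G_i^{-1}\le2\}.$$
Conditioning on $G_i$ and applying (F1) gives $\|U_i\|_{L^u}\le C\sqrt{u/N}$. Since $\sum_i\alpha_i\le N$, Minkowski's inequality gives the same bound for the $L^u$ norm of $N^{-1}\sum_i\alpha_i|U_i|$. Markov's inequality finishes the proof. ∎

### B.2 Quadratic forms

**Lemma 4.** *For fixed $w,\tilde w$ and $1\le u\le10\ell$, with probability at least $1-Ce^{-u}$,*
$$|w'(K-R)\tilde w|\le C\sqrt{u/N}\,\|Rw\|\|R\tilde w\|,\qquad \big|N\|L'w\|^2-\|Rw\|^2\big|\le C\Delta\|Rw\|^2.$$

*Proof.* By scaling and polarization, it suffices to treat $w=\tilde w$ with $e=Rw$ a unit vector. Then $w=(A+I)e$. Put
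$$\gamma=(e'A^{-1}e)^{-1},\qquad h=Ze,\qquad z=\gamma ZA^{-1}e=h+f.$$
Since $\gamma A^{-1}e-e$ is orthogonal to $e$, the vector $h$ is independent of $(f,G_e)$. By (3), $G=G_e+zz'/\gamma$. Direct calculation gives
$$ZA^{-1}w=h+z/\gamma,\qquad w'A^{-1}w-w'Rw=1+1/\gamma.$$

Let $q=h'G_e^{-1}h$, $r=h'G_e^{-1}z$ and $D=\gamma+z'G_e^{-1}z$. The Sherman–Morrison formula gives
$$L'w=G^{-1}(h+z/\gamma)=G_e^{-1}h+\frac{1-r}DG_e^{-1}z.\tag{10}$$
The inner product of (10) with $h+z/\gamma$ equals $q+1/\gamma-(1-r)^2/D$. Therefore
$$w'(K-R)w=1-q+\frac{(1-r)^2}D.\tag{11}$$

Put $\eta=\sqrt{u/N}\le\sqrt{10}\,\Delta$ and $\varphi^2=f'G_e^{-1}f$. By Lemmas 2 and 3 and Equation (7), with probability at least $1-Ce^{-u}$,
$$\|G_e^{-1}\|\le8/N,\qquad \operatorname{tr}G_e^{-1}=1+O(\eta),\qquad N\operatorname{tr}G_e^{-2}=1+O(\Delta).$$
Condition on such an $(f,G_e)$. Then $h'G_e^{-1}f$ is centered Gaussian with variance at most $8\varphi^2/N$. By this and (F1), outside a further event of probability $Ce^{-u}$,
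$$q=1+O(\eta),\qquad N\|G_e^{-1}h\|^2=1+O(\Delta),\qquad |h'G_e^{-1}f|\le C\eta\varphi.$$

It follows that $D\ge q+2h'G_e^{-1}f+\varphi^2\ge(1+\varphi^2)/2$. Also $|1-r|\le C\eta(1+\varphi)\le C\eta\sqrt D$. So (11) is $O(\eta)$. Finally, $\|G_e^{-1}z\|^2\le8D/N$, so the last term of (10) has norm at most $C\eta/\sqrt N$. This proves the second bound. ∎

For fixed $w$, write $w'(y-\bar y)=w'(K-R)x+w'L\epsilon$. Apply Lemma 4, and note that the second term is Gaussian given $Z$. For $1\le u\le10\ell$, this gives
$$|w'(y-\bar y)|\le C\omega\sqrt u\,\|Rw\|\quad\text{with probability at least }1-Ce^{-u}.\tag{12}$$

### B.3 The joint Gaussian approximation

*Step 1: an exact decomposition.* Let $e=\bar y/\|\bar y\|$, $Z_0=Z(I-ee')$ and $\zeta=\epsilon-Z\bar y$. Then $\zeta\sim N(0,N\omega^2I_n)$, and $\zeta$ is independent of $Z_0$. From $x=(A+I)\bar y$ we obtain
$$y-\bar y=K\bar y+L\zeta.$$

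Apply (3) to $H=A+Z'Z/t$. This gives $K=K_0+d\,e'K$, where $d=Ke/(e'Ke)$ and $K_0=H_e^-$ depends only on $Z_0$. Hence
$$L=L_0+d\,e'L,\qquad L_0=K_0Z_0'/t.$$
Since $K_0\bar y=0$, we conclude that
$$y-\bar y=L_0\zeta+d\,e'(y-\bar y).\tag{13}$$

*Step 2: removing one direction.* Put $a_k=e'Rw_k$ and $w_k^\circ=w_k-a_kx/\|\bar y\|$. Then $Rw_k=a_ke+Rw_k^\circ$ is an orthogonal decomposition.

Let $\mathcal W$ consist of the $w_k^\circ$ and their pairwise differences. Every $w\in\mathcal W$ satisfies $w'Re=0$ and $\omega\|Rw\|\le2v$.

Apply Lemma 4 with $u=10\ell$ to $e$ and to all $w\in\mathcal W$. The total failure probability is at most $Cp^{-8}$. Since $R\preceq I$,
$$e'Ke\ge e'Re-C\Delta\|Re\|^2\ge\|Re\|^2/2.$$
Consequently, for $w\in\mathcal W$,
$$|w'd|=\frac{|w'(K-R)e|}{e'Ke}\le C\Delta\frac{\|Rw\|}{\|Re\|}.\tag{14}$$
We also have $L_0'w=L'w-(w'd)L'e$ and $\|L'e\|\le2\|Re\|/\sqrt N$. Therefore
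$$N\|L_0'w\|^2=(1+O(\Delta))\|Rw\|^2\qquad\text{for all }w\in\mathcal W.\tag{15}$$
The event (15) depends only on $Z_0$.

*Step 3: the remainder.* By (13),
$$w_k'(y-\bar y)-(w_k^\circ)'L_0\zeta=\big((w_k^\circ)'d\big)\,e'(y-\bar y)+a_k\frac{x'(y-\bar y)}{\|\bar y\|}.$$
For the first term, use (14) and apply (12) to $e$ at level $10\ell$. For the second, apply (12) to $x/\|\bar y\|$ at level $u$. With probability at least $1-Ce^{-u}$, the right side is at most $Cv(\Delta\sqrt\ell+\sqrt u)$ in absolute value, simultaneously for all $k$.

*Step 4: comparison.* Condition on a $Z_0$ that satisfies (15). The variables $(w_k^\circ)'L_0\zeta$ are jointly Gaussian, with standard deviations at most $2v$. By (F2), $\max_k\{c_k+(w_k^\circ)'L_0\zeta\}$ is within $Cv\sqrt u$ of its conditional mean, with probability at least $1-2e^{-u}$.

By (15) and (F4), that mean is within $Cv\sqrt{\Delta\ell}$ of $E\max_k\{c_k+\omega g'Rw_k^\circ\}$. Replacing $w_k^\circ$ by $w_k$ changes this expectation by at most $vE|g'e|\le v$.

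Since $\Delta\sqrt\ell\le\sqrt{\Delta\ell}=\ell^{3/4}N^{-1/4}$, the total error is at most $Cvr_u$. ∎

## C. Proofs of the corollaries

### C.1 Corollary 1

The hypotheses give $s\le n/2$, $\Omega\succeq c_0I$ and $\Omega_{jj}\le1$. Thus $n-s\ge(p-s)c_0/(c_0+\kappa)$, which gives $\kappa\ge c_0(p-n)/(n-s)\ge c_0p/(2n)$.

Let $\gamma_i$ be the eigenvalues of $\Omega(\Omega+\kappa I)^{-1}$. By (1) and the Cauchy–Schwarz inequality,
$$(n-s)^2=\Big(\sum_i\gamma_i\Big)^2\le\sum_i\gamma_i(1-\gamma_i)\sum_i\frac{\gamma_i}{1-\gamma_i}=\frac{N\operatorname{tr}\Omega}\kappa.$$
Hence $N\ge c_0(n-s)(p-n)/(p-s)\ge c_0n/4$, and (A) holds.

Next, $V\preceq T\preceq\Sigma^{-1}$, and $V_{S^cS^c}\preceq\Omega/\kappa^2$ by (1). Therefore
$$m'\Sigma m=\kappa^2b'Vb\le\kappa^2s/c_0,\qquad \max_SV_{ii}\le1/c_0,\qquad \max_{S^c}V_{jj}\le1/\kappa^2.$$

Take $u=\ell$, so that $r_u\le2\sqrt\ell$. The expected maximum of at most $2p$ centered Gaussian variables is at most $2\sqrt\ell$ times their largest standard deviation. In Theorem 1, $v^2\le4s/(c_0^2n)$. This gives the first claim.

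For the second claim, the conditions on $n$ and $\lambda$ make $\omega\sqrt\ell$ a sufficiently small multiple of $\eta\lambda\kappa$. We have $v_0\le\omega/\kappa$ and $v_1\le\omega/\sqrt{c_0}$, while
$$g_0\ge\eta\lambda-2v_0\sqrt\ell,\qquad g_1\ge\lambda\kappa/\sqrt{c_0}-2v_1\sqrt\ell.$$
Part 1 of Theorem 2 applies. ∎

### C.2 Corollary 2

We may take $B$ of full column rank, so that $k\le p\nu$ and $sk=o(n)$. Also $s=o(n)$. The matrix
$$\Omega=I+B_{S^c}(I+B_S'B_S)^{-1}B_{S^c}'$$
has all but at most $k$ eigenvalues equal to one. So $n-s=(p-s)/(1+\kappa)+O(k)$ and $N=(p-s)\kappa/(1+\kappa)^2+O(k)$. Hence
$$1+\kappa\sim p/n,\qquad \frac\kappa{1+\kappa}\sim1-\frac np,\qquad N\sim n(1-n/p),\qquad \chi:=(1+\kappa)s\nu\to0.$$
In particular, (A) eventually holds. Choose $u\to\infty$ with $u=o(\ell)$, so that $r_u=o(\sqrt\ell)$.

*The mean.* Let $\Lambda=I+\kappa J$, $Q=I+B'\Lambda^{-1}B$ and $H=BQ^{-1}B'$. Woodbury's formula gives
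$$T=\Lambda^{-1}-\Lambda^{-1}H\Lambda^{-1},\qquad B'T=Q^{-1}B'\Lambda^{-1}.$$
Since $Q\succeq B'B/(1+\kappa)$, we have $0\preceq H\preceq(1+\kappa)\Pi$. Every entry of $H$ is therefore at most $\chi/s$ in absolute value. From $m=\kappa(b-\Lambda^{-1}Hb)$ we obtain
$$|m_j|\le\chi\quad(j\notin S),\qquad |m_i-\kappa b_i|\le\kappa\chi\quad(i\in S).$$

*The covariance.* Let $w$ have at most $2s$ nonzero entries, and put $f=\Lambda^{-1}w$. Then $f'Hf\le2\chi\|f\|^2$. Using $Q\succeq I$ and $B'\Lambda^{-2}B\preceq Q$, both $\|B'Tw\|^2$ and $\|Tw-f\|^2$ are at most $f'Hf$. Uniformly over such $w$,
$$w'Vw=\|Tw\|^2+\|B'Tw\|^2=(1+o(1))\|\Lambda^{-1}w\|^2.$$
Thus $m'\Sigma m\sim\kappa^2s$. Comparing with independent normal variables through (F4) gives
$$(1+\kappa)E\max_{S^c}|\xi_j|=(1+o(1))\sqrt{2\ell},\qquad E\max_S(-b_i\xi_i)=\sqrt{2\log s}+o(\sqrt\ell).$$

*The margins.* Put $\bar\lambda=(1+\kappa)\lambda$, $\bar\omega=\omega\sqrt{2\ell}$ and $\vartheta=\sqrt{\log s/\ell}\le1$. Uniformly in $\lambda$,
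$$\bar\omega^2=(1+o(1))\Big(\varrho_n\bar\lambda^2+\frac{2\sigma^2\ell}{n(1-n/p)}\Big),$$
$$(1+\kappa)g_0=\bar\lambda-\bar\omega+o(\bar\lambda+\bar\omega),\qquad g_1=\bar\beta-\bar\lambda-\vartheta\bar\omega+o(\bar\lambda+\bar\omega).$$
Here $\bar\beta$ lies between $\min_S|\beta_i^*|$ and $\max_S|\beta_i^*|$. The error terms $(1+\kappa)v_0r_u$ and $v_1r_u$ are $o(\bar\omega)$.

Taking $\sigma=0$ and $\lambda=1$, Theorem 1 gives part 1. If $\varrho>1$, then $\bar\lambda-\bar\omega$ is eventually below a fixed negative multiple of $\bar\omega$. Theorem 2 then gives part 2.

For part 3, let $\lambda_0=\beta_0/(1+\vartheta)$. Then
$$\bar\omega^2=(1+o(1))\big(\varrho_n\bar\lambda^2+(1-\varrho)\lambda_0^2\big).$$

Suppose first that $\min_S|\beta_i^*|\ge(1+\delta)\beta_0$, and choose $\bar\lambda=(1+\delta/2)\lambda_0$. Then $\bar\omega/\bar\lambda$ converges to a limit below one. Both $(1+\kappa)g_0$ and $g_1$ eventually exceed a fixed positive multiple of $\bar\lambda$, so Theorem 2 gives success.

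Now suppose that $\max_S|\beta_i^*|\le(1-\delta)\beta_0$. There are two cases.

- If $\bar\lambda\le(1-\delta/2)\lambda_0$, then $\bar\omega=O(\lambda_0)$, and $\bar\omega-\bar\lambda$ eventually exceeds a fixed positive multiple of $\lambda_0$.
- Otherwise, $(1-\delta/2-o(1))\lambda_0\le\bar\omega=O(\bar\lambda)$, and so $g_1\le-(\delta/2-o(1))\bar\lambda$.

In either case, Theorem 2 gives failure. ∎

## D. Proof of Theorem 3

Call a set $\mathcal B\subset\{\pm1\}^S$ *feasible* if some $U\in\mathbb R^{n\times s}$ satisfies
$$X_S'U=I,\qquad \|X_{S^c}'Ub\|_\infty\le1\quad\text{for all }b\in\mathcal B.$$
For any admissible $F$, the set $\{b:IC(FX,b)\le1\}$ is feasible, with $U=F'FX_S(X_S'F'FX_S)^{-1}$. It therefore suffices to bound the density of feasible sets.

Adding rows to $X$ preserves feasibility, since $U$ can be padded with zeros. We may thus take $n=\lfloor(2-\delta)s\ell\rfloor$. Then $s\to\infty$ and $s/n\to0$, so the event
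$$\mathcal E=\big\{\|n(X_S'X_S)^{-1}-I\|\le C\sqrt{s/n}\big\}$$
has probability tending to one.

Fix a set $\mathcal B_0$ of $k_0=\lfloor p^{1-\delta}\rfloor$ sign vectors whose pairwise inner products are at most $\sqrt{6s\ell}=o(s)$ in absolute value. Such a set exists by Hoeffding's inequality and a union bound. Fix $\eta>0$ and a subset $\mathcal B\subset\mathcal B_0$ with $|\mathcal B|\ge\eta k_0$. Condition on an $X_S$ in $\mathcal E$, and put $U_0=X_S(X_S'X_S)^{-1}$.

*Step 1: many columns need correction.* For $j\notin S$, the variables $X_j'U_0b$ with $b\in\mathcal B$ are centered and jointly Gaussian. Their variances are $(1+o(1))s/n$ and their correlations are $o(1)$, uniformly. Each therefore exceeds one in absolute value with probability $p^{-1+\delta/2+o(1)}$.

If two of them do so, then their sum or their difference exceeds two in absolute value. This has probability at most $p^{-2+\delta+o(1)}$. By Bonferroni's inequality,
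$$P\big(\max_{b\in\mathcal B}|X_j'U_0b|>1\big)\ge|\mathcal B|\,p^{-1+\delta/2+o(1)}-|\mathcal B|^2p^{-2+\delta+o(1)}=p^{-\delta/2+o(1)}.$$
Let $M$ be the number of $j\notin S$ for which this event occurs. The columns are independent, so Chernoff's bound gives $P(M<M_0)\le e^{-M_0/4}$ for some $M_0=p^{1-\delta/2-o(1)}$.

*Step 2: one matrix cannot correct them all.* Condition also on the projections of the $X_j$ onto the column space of $X_S$. These determine $M$. The orthogonal components $X_j^\perp$ remain independent and symmetric.

For each of the $M$ indices, choose $b^{(j)}\in\mathcal B$ with $|X_j'U_0b^{(j)}|>1$. If $U$ witnesses feasibility, then $X_S'(U-U_0)=0$, and so
$$X_j'Ub^{(j)}=X_j'U_0b^{(j)}+(X_j^\perp)'(U-U_0)b^{(j)}.$$
The last term must be nonzero, with sign opposite to that of $X_j'U_0b^{(j)}$. This prescribes the signs of $M$ linear functionals of $U-U_0\in\mathbb R^{ns}$.

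We now use the counting argument of Cover (1965). Given these functionals up to sign, the prescribed pattern is uniform over the $2^M$ possibilities. The corresponding hyperplanes cut $\mathbb R^{ns}$ into at most $\sum_{i\le ns}\binom Mi$ open regions. Since $ns\le2\ell p^{1-2\delta}=o(M_0)$, this count is at most $2^{M/2}$ when $M\ge M_0$ and $p$ is large.

Thus $\mathcal B$ is feasible with conditional probability at most $2e^{-M_0/4}$. Since $k_0=o(M_0)$, a union bound over the subsets of $\mathcal B_0$ gives
$$P(\text{some }\mathcal B\subset\mathcal B_0\text{ with }|\mathcal B|\ge\eta k_0\text{ is feasible})\le P(\mathcal E^c)+2^{k_0+1}e^{-M_0/4}\to0.\tag{16}$$

*Step 3: averaging.* Let $D$ be an independent, uniformly random $s\times s$ diagonal sign matrix. Suppose that a feasible set has density greater than $2\eta$ in $\{\pm1\}^S$. Each $Db$ is uniformly distributed, so with probability at least $\eta$ over $D$, this set contains at least $\eta k_0$ elements of $D\mathcal B_0$.

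The set $D\mathcal B$ is feasible for $X$ exactly when $\mathcal B$ is feasible for $(X_SD,X_{S^c})$, and this matrix has the same law as $X$. Hence $\eta P(\pi(X)>2\eta)$ is at most the probability in (16). Since $\eta$ is arbitrary, the theorem follows. ∎
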